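# Consistent sign patterns on cluster configuration spaces: a classification by Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arkani-Hamed, He, Lam and Thomas conjectured that the connected components of a real cluster configuration space correspond bijectively to the sign patterns consistent with the extended $u$-equations. Calvo Cortes and Tillmann-Morris proved this in type $A$. We show that the correspondence holds in types $A_n,B_n,C_n,D_4,D_5,G_2$ and fails in every other type. In type $D_n$ we classify and count both the components and the consistent patterns for all $n$. For $D_6$ there are $91225$ components and $91305$ consistent patterns. No proof uses a computer.

## 1. Introduction

### 1.1. The conjecture

Let $D$ be a connected Dynkin diagram. The cluster configuration space $\mathcal M_D$ of [AHL] has one nonvanishing coordinate $u_\gamma$ for each cluster variable of type $D$. It is defined by
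$$u_\gamma+\prod_\omega u_\omega^{(\omega\|\gamma)}=1,$$
where $(\omega\|\gamma)$ is the compatibility degree. For $D=A_{n-3}$ it is $\mathcal M_{0,n}$ with its dihedral coordinates.

Every exchange relation of the cluster algebra gives an *extended $u$-equation* $U+V=1$, where $U,V$ are monomials in the $u_\gamma$. If $D$ is not simply laced, we use the equations obtained by folding those of the simply laced cover, as in [CT, §4.1]. Remark 4.1 explains why this convention is needed.

A *sign pattern* $s$ assigns a sign to each $u_\gamma$, and hence to each nonzero real multiple of a Laurent monomial in the $u_\gamma$. It *violates* an identity
$$\alpha_1m_1+\alpha_2m_2+\alpha_3m_3=0\qquad(\alpha_r\in\mathbb R^*,\ m_r\text{ Laurent monomials})\tag{1}$$
if it gives all three terms the same sign. Let $\mathcal M_D(s)$ be the set of real points with signs $s$. We call $s$

- *consistent* if it violates no extended $u$-equation;
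- *strongly consistent* if it violates no identity (1) that holds on $\mathcal M_D$;
- *realizable* if $\mathcal M_D(s)\neq\emptyset$.

Realizable patterns are strongly consistent, and strongly consistent patterns are consistent. Taking signs gives a map
$$\sigma_D:\pi_0(\mathcal M_D(\mathbb R))\longrightarrow\{\text{consistent sign patterns}\}.$$
The conjecture of [AHLT, §V] is that components correspond bijectively to consistent patterns. In [AHL, Conjecture 11.1] it is stated as the equality of the two cardinalities.

### 1.2. Previous results

Calvo Cortes and Tillmann-Morris [CT] proved that $\sigma_D$ is bijective in type $A$. They left type $C$ as a conjecture [CT, §4.1].

Arkani-Hamed, He and Lam [AHL] identified $\mathcal M_{B_n}$ with the complement of the Shi arrangement and counted the components of $\mathcal M_{C_n}(\mathbb R)$. They studied $D_4$, $D_5$ and $G_2$ numerically. Makhlin [Ma, §5.2] showed that in type $C$ the number of *realizable* patterns equals the number of components. He, Wang, Zhang and Zhao [HWZZ] gave coordinates on $\mathcal M_{D_n}$ and conjectured its finite-field point counts for $n\le10$.

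To my knowledge, type $A$ was the only infinite family in which the conjecture had been decided, and no counterexample was known.

### 1.3. New results

**Theorem A.** *The map $\sigma_D$ is bijective if and only if $D$ is $A_n$, $B_n$, $C_n$, $D_4$, $D_5$ or $G_2$. More precisely:*

1. *In these types, $\mathcal M_D(s)$ is nonempty and connected for every consistent $s$.*
2. *In types $D_n$ $(n\ge6)$, $E_6$, $E_7$, $E_8$ and $F_4$, some strongly consistent pattern is not realizable.*

By part 2, adding further three-term identities cannot repair the correspondence.

Let $W(x)=\sum_{k\ge1}k^{k-1}x^k/k!$.

**Theorem B.** *Let $n\ge4$.*

1. *Every nonempty $\mathcal M_{D_n}(s)$ is diffeomorphic to $\mathbb R^n$.*
2. *The number of connected components of $\mathcal M_{D_n}(\mathbb R)$ is*
$$r_n=4(n+2)^{n-1}-(n+1)^{n-1}-2^{n-1}n!.$$
3. *Every consistent pattern is strongly consistent. The number of consistent patterns is*
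$$q_n=2(n+2)^{n-1}-(n+1)^{n-1}+\frac{n!}{2}\,[x^n]\,\frac1{2e^{-2W(x)}+2x-1}.$$
4. *We have $q_n=r_n$ for $n=4,5$, and $q_n>r_n$ for all $n\ge6$.*

| $n$ | 4 | 5 | 6 | 7 |
|---|---|---|---|---|
| $r_n$ | 547 | 6388 | 91225 | 1541060 |
| $q_n$ | 547 | 6388 | 91305 | 1546660 |

Thus the numerical conjecture [AHL, Conjecture 11.1] is also false. Corollary 3.6 gives the correct realizability criterion in type $D$.

In types $E$ and $F_4$ we prove that $\sigma_D$ is not surjective. We do not determine whether it is injective there, so we make no claim about the two cardinalities in those four types.

## 2. Background

Let $\Lambda_D$ be the group of Laurent monomials in the $u_\gamma$. It is free abelian on the $u_\gamma$, so a sign pattern is a homomorphism $\Lambda_D\to\{\pm1\}$. We use three standard facts.

**(F1)** ([AHL]; [FZ, Propositions 3.13 and 5.1].) The equation attached to an exchange relation is $\frac{Y}{1+Y}+\frac1{1+Y}=1$, where $Y$ is the $y$-variable being mutated. The group $\Lambda_D$ is generated by all the $Y$ and $1+Y$. For any one seed, it is also generated by that seed's variables $y_1,\dots,y_n$ and $F$-polynomials $F_\gamma$, and
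$$\mathcal M_D=\{y\in(\mathbb C^*)^n: F_\gamma(y)\neq0\text{ for all }\gamma\}.$$

**(F2)** ([FZ, Proposition 3.9 and Corollary 6.3].) In a cluster algebra of geometric type, the ratios $\hat y$ of the two monomials in the exchange relations mutate as $y$-variables. Each cluster variable $x_\gamma$ equals $F_\gamma(\hat y)$ times a Laurent monomial in the initial extended cluster.

**(F3)** ([AHL, §§2.14 and 3.2].) The diagrams $B_{n-1},C_{n-1},F_4,G_2$ are foldings of $\tilde D=D_n,A_{2n-3},E_6,D_4$ by a cyclic group $\Gamma$ of order $2,2,2,3$, respectively. The group $\Gamma$ permutes the coordinates of $\mathcal M_{\tilde D}$, and $\mathcal M_D$ is its fixed locus. With our convention, the consistent patterns of type $D$ are the $\Gamma$-invariant consistent patterns of type $\tilde D$.

## 3. Type $D_n$

### 3.1. Coordinates

Take an affine map $g(z)=\lambda z+\beta$ with $\lambda\ne0$, and points $z_1,\dots,z_n$. Define $z_a$ for all $a\in\mathbb Z$ by $z_{a+n}=g(z_a)$. Write
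$$a'=a+n,\qquad e_a=z_{a'}-z_a=(\lambda-1)z_a+\beta .$$

We use the punctured-polygon seed pattern of [FWZ, §5.4]. It is built from vectors $v_a\in\mathbb C^2$ with $v_{a+n}=Av_a$, and the eigenvalues of $A$ are frozen variables. Up to monomials in the eigenvalues, its arcs and boundary segments are the determinants $\det(v_a,v_b)$ with $a<b<a+n$. Its plain and notched radii are the determinants of $v_a$ with two suitably normalized eigenvectors.

Put $v_a=(1,z_a)$ and $A(1,z)=(1,g(z))$. The arc from $a$ to $b$ becomes $z_b-z_a$, the plain radius at $a$ becomes $1$, and the notched radius at $a$ becomes $e_a$. These expressions remain valid at $\lambda=1$. Flips of plain and notched radii give the exchange relations
$$z_c-z_a=(z_b-z_a)+(z_c-z_b)\qquad(a<b<c\le a+n),\tag{R1}$$
$$e_i(z_j-z_k)+e_j(z_k-z_i)+e_k(z_i-z_j)=0\qquad(i,j,k\in[n]\text{ distinct}).\tag{R2}$$

In the seed of plain radii we have $\hat y_i=(z_{i+1}-z_i)/(z_i-z_{i-1})$, and the product of these is $\lambda$. They identify the configurations with all $z_{i+1}\neq z_i$, modulo affine changes of the coordinate $z$, with $(\mathbb C^*)^n$.

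Call the following polynomials *letters*:
$$\lambda,\qquad e_i\ \ (i\in[n]),\qquad z_j-z_i,\quad z_{i'}-z_j\ \ (1\le i<j\le n).$$
By (F1) and (F2), $\mathcal M_{D_n}$ is the set of configurations with all letters nonzero, modulo affine changes of coordinate. Give $\lambda$ degree $0$ and all other letters degree $1$. Then $\Lambda_{D_n}$ is the group of Laurent monomials of degree $0$ in the letters.

A *signing* assigns a sign to each letter. Each sign pattern comes from exactly two signings $s$ and $-s$, which differ on every letter except $\lambda$. The set $\mathcal M_{D_n}(s)$ is the set of real configurations with signing $s$, modulo increasing affine maps.

Call a signing *admissible* if it violates neither (R1) nor (R2). Consistent signings are admissible.

### 3.2. Two lemmas on directed graphs

Fix a signing $s$ and put $\varepsilon_a=s(e_a)$. We call $\varepsilon_a$ the *colour* of $a$. For $0<|a-b|\le n$, the difference $z_b-z_a$ is a letter times $\pm\lambda^k$, so it has a sign. Define a digraph $G$ on $\mathbb Z$ by
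$$a\to b\quad\iff\quad 0<|a-b|\le n\ \text{ and }\ s(z_b-z_a)=+.$$
Thus $a\to a'$ if and only if $\varepsilon_a=+$. The shift $a\mapsto a'$ preserves all arrows if $s(\lambda)=+$ and reverses all arrows if $s(\lambda)=-$.

**Lemma 3.1.** *If $s$ is admissible, then $G$ is acyclic.*

*Proof.* Relation (R1) excludes directed triangles. Suppose a shortest directed cycle has length at least $4$. The two neighbours of its least vertex differ by less than $n$, so they are joined by an arrow. In either direction, this chord gives a shorter directed cycle. ∎

**Lemma 3.2.** *Let a finite digraph have real weights $w$ on its arrows, and let $\mu\in\mathbb R$. The system*
$$t_j-t_i+\mu\,w(i\to j)>0\qquad\text{for all arrows }i\to j\tag{2}$$
*has a solution $t$ if and only if $\mu\,w(C)>0$ for every directed cycle $C$.*

*Proof.* For necessity, sum around $C$. For sufficiency, give each arrow length $\mu w-\eta$, with $\eta>0$ so small that all cycles still have positive length. Let $-t_j$ be the minimum length of a walk ending at $j$, allowing the empty walk. Then $-t_j\le -t_i+\mu w(i\to j)-\eta$. ∎

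### 3.3. The case $\lambda>0$

The Shi arrangement on an ordered set $I$ consists of the hyperplanes $t_j-t_i=0$ and $t_j-t_i=1$ for $i<j$ in $I$. It has $(|I|+1)^{|I|-1}$ regions [Sh]. Lagrange inversion gives $e^{rW}=\sum_n r(n+r)^{n-1}x^n/n!$, and hence
$$N_n:=\sum_{k=0}^n\binom nk(k+1)^{k-1}(n-k+1)^{n-k-1}=n!\,[x^n]e^{2W}=2(n+2)^{n-1}.$$

**Proposition 3.3.** *If $s$ is admissible and $s(\lambda)=+$, then $\mathcal M_{D_n}(s)\cong\mathbb R^n$. There are $2N_n-2(n+1)^{n-1}$ such signings.*

*Proof.* Here $\varepsilon_{a'}=\varepsilon_a$. We first show that each colour class determines a Shi region. This step is a form of Shi's description of the regions by admissible sign types.

Let $I=\{i\in[n]:\varepsilon_i=+\}$. Restrict $G$ to $I+n\mathbb Z$ and take the quotient by the shift. Give the image of an arrow $i+kn\to j+ln$ the weight $l-k$. A directed cycle of weight $-k\le0$ would lift to a walk from some $a$ to $a-kn$. The arrows $b\to b'$ would close this walk, contradicting Lemma 3.1.

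So Lemma 3.2, with $\mu=1$, gives numbers $t_i$ such that
$$\operatorname{sgn}(t_j-t_i)=s(z_j-z_i),\qquad \operatorname{sgn}(t_i+1-t_j)=s(z_{i'}-z_j)\qquad(i<j\text{ in }I).$$
These inequalities define a Shi region. Applying the same argument to $-s$ gives a Shi region for the other colour class.

*One colour.* Replacing $s$ by $-s$ if necessary, assume all $\varepsilon_i=+$. Normalize $z_1=0$ and $\beta=1$. For $\lambda>0$ put
$$\varphi_\lambda(t)=\frac{\lambda^t-1}{\lambda-1},\qquad\varphi_1(t)=t.$$
This is an increasing diffeomorphism from $\mathbb R$ onto $\{z:g(z)>z\}$. It depends smoothly on $\lambda$ and satisfies $g(\varphi_\lambda(t))=\varphi_\lambda(t+1)$. Writing $z_i=\varphi_\lambda(t_i)$ identifies $\mathcal M_{D_n}(s)$ with the product of $\{\lambda>0\}$ and the slice $t_1=0$ of a Shi region. Every Shi region occurs, so there are $2(n+1)^{n-1}$ signings of this kind.

*Two colours.* The arrows linearly order $[n]$. By (R2), no element lies between two elements of the opposite colour. So the colour classes can be named $L$ and $R$, with all of $L$ preceding all of $R$. Let $\varepsilon_R$ be the colour of $R$.

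Any realization has $\operatorname{sgn}(\lambda-1)=\varepsilon_R$. After normalizing $\beta=0$, it has $z_i<0$ on $L$ and $z_i>0$ on $R$.

Let $i<j$ have different colours. We claim that $s(z_{i'}-z_j)=s(z_i-z_j)$. We may assume $\varepsilon_i=+$. If $j\to i$, then $j\to i\to i'$. If $i\to j$, then $i'\to j'\to j$. In both cases acyclicity gives the claim.

It follows that the necessary conditions just listed already give the correct sign to every $e_i$ and to every letter joining $L$ to $R$. Write $z_i=\pm\lambda^{t_i}$. Then $g$ acts by $t\mapsto t+1$, and $z_i$ increases with $t_i$ exactly when $\varepsilon_i=+$. The remaining conditions therefore say that $(t_i)_{i\in L}$ and $(t_i)_{i\in R}$ lie in their Shi regions. Positive rescaling translates all the $t_i$ equally.

Every choice of nonempty $L$ and $R$, of $\operatorname{sgn}(\lambda-1)$, and of two Shi regions gives a different realizable signing. There are $2\big(N_n-2(n+1)^{n-1}\big)$ such choices.

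In both cases $\mathcal M_{D_n}(s)$ is diffeomorphic to a nonempty open convex set of dimension $n$. ∎

### 3.4. The case $\lambda<0$

Let $s$ be admissible with $s(\lambda)=-$. Now $\varepsilon_{a'}=-\varepsilon_a$. Put $P=\{a\in\mathbb Z:\varepsilon_a=-\}$. Then
$$\text{every arrow between }P\text{ and its complement points into }P.\tag{3}$$
Indeed, if $b\in P$, $a\notin P$ and $b\to a$, then $b\to a\to a'\to b'\to b$ is a closed walk in $G$.

Reduction modulo $n$ identifies $P/2n\mathbb Z$ with $[n]$. Given $a\in P$ and another residue $j$ modulo $n$, exactly one $b\in P$ of residue $j$ satisfies $|a-b|<n$. So the quotient of $G|_P$ by $2n\mathbb Z$ is a tournament $T$ on $[n]$.

For each $i<j$, condition (3) fixes the sign of one of the letters $z_j-z_i$ and $z_{i'}-z_j$, and $T$ records the sign of the other. Hence the signings with $s(\lambda)=-$ that satisfy (3) correspond bijectively to *coloured tournaments* $(\varepsilon,T)$ on $[n]$.

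Give the arrows of $T$ the weights
$$w(i\to j)=\begin{cases}0&\varepsilon_i=\varepsilon_j,\\-1&\varepsilon_i\ne\varepsilon_j,\ i<j,\\+1&\varepsilon_i\ne\varepsilon_j,\ i>j.\end{cases}$$
Every lift $a\to b$ of $i\to j$ to $G|_P$ then satisfies
$$b-a=j-i+n\,w(i\to j).\tag{4}$$
Call a coloured tournament *positive* if all its directed cycles have positive weight, and *negative* if they all have negative weight. Call it *coherent* if it is positive or negative. A transitive tournament is both positive and negative.

**Proposition 3.4.**

1. *The signing of $(\varepsilon,T)$ is realizable if and only if $(\varepsilon,T)$ is coherent. In that case $\mathcal M_{D_n}(s)\cong\mathbb R^n$.*
2. *If the signing is admissible, then every strongly connected component of $T$ is coherent.*

*Proof.* (1) Since $\lambda<0$, we can normalize $\beta=0$. The colours then prescribe that $z_a>0$ exactly for $a\in P$, and this implies (3). Put $t_i=\log|z_i|$ and $\mu=\log|\lambda|$. By (4), the remaining conditions are exactly the inequalities (2). They define an open convex cone in $(t,\mu)$, taken modulo common translation of the $t_i$. By Lemma 3.2, this cone is nonempty exactly when $(\varepsilon,T)$ is coherent.

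(2) By (4), a closed walk of weight $0$ lifts to a closed walk in $G$. So $T$ has no such walk. Suppose one strong component contains cycles $C_+$ and $C_-$ of weights $p>0$ and $-q<0$. Choose a closed walk $C$ meeting both, of weight $m$, and an integer $k>|m|$. Splice together $pq$ copies of $C$, $qk$ copies of $C_+$, and $p(k+m)$ copies of $C_-$. The resulting closed walk has weight $0$, a contradiction. ∎

### 3.5. Three-term identities are local

**Lemma 3.5.** *After division by a common monomial, any identity (1) among Laurent monomials in the letters involves at most four indices of $[n]$.*

*Proof.* Work over $K=\mathbb R(\lambda)$ and translate $z$ so that $\beta=0$. The letters other than $\lambda$ become the pairwise nonproportional linear forms
$$(\lambda-1)z_i,\qquad z_j-z_i,\qquad\lambda z_i-z_j .$$
Regard the first as an edge $\{0,i\}$, where $0$ is an extra vertex, and the other two as edges $\{i,j\}$.

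Make $m_1,m_2,m_3$ ordinary monomials with no factor common to all three. By unique factorization, no linear letter divides two of them. So the linear letters that occur fall into three disjoint classes, one for each $m_r$. We make two observations.

(a) Each index $i\ge1$ that occurs does so in at least two classes. Otherwise exactly one term of (1) would depend on $z_i$.

(b) If $f,f'$ lie in different classes, then the third class contains a linear combination of $f$ and $f'$ with both coefficients nonzero. This holds because the third monomial lies in the prime ideal $(f,f')$ of $K[z_1,\dots,z_n]$.

By (b), edges in different classes meet. Indeed, such a combination of two disjoint edges involves at least three variables, and no letter does.

Suppose two edges are disjoint. They lie in the same class. Every edge of the other two classes meets both, so its endpoints are among their four endpoints. By (a), every index that occurs is among these four.

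Otherwise all the edges pairwise meet. Then either they lie in a triangle, and we are done, or they share a vertex $v$. In the latter case, suppose two distinct indices $i,j\notin\{0,v\}$ occur. By (a), there are edges $\{v,i\}$ and $\{v,j\}$ in different classes. By (b), an edge $\{i,j\}$ occurs. It does not contain $v$, a contradiction. ∎

Call a signing *$k$-locally realizable* if, for each $I\subseteq[n]$ with $|I|\le k$, some real configuration gives the prescribed signs to $\lambda$ and to all letters with indices in $I$.

**Corollary 3.6.** *For a signing of type $D_n$, the following are equivalent:*

1. *It is admissible.*
2. *Either it is realizable with $\lambda>0$, or it comes from a coloured tournament whose strong components are all coherent.*
3. *It is $5$-locally realizable.*
4. *It is strongly consistent.*
5. *It is consistent.*

*Moreover, a signing is realizable if and only if it is $6$-locally realizable.*

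*Proof.* Propositions 3.3 and 3.4 give 1 ⇒ 2.

For 2 ⇒ 3, note that a strong component of a tournament has either one vertex or at least three. So all cycles in a subtournament on at most five vertices lie in a single strong component of $T$. That subtournament is therefore coherent, and the proof of Proposition 3.4(1) realizes it.

Lemma 3.5 gives 3 ⇒ 4. The implications 4 ⇒ 5 ⇒ 1 are immediate.

Finally, suppose $s$ is $6$-locally realizable but not realizable. Then condition 2 holds, so $T$ has a positive strong component and a negative one, each with at least three vertices. Each contains a directed triangle. The six vertices of these two triangles span an incoherent subtournament, a contradiction. ∎

**Example 3.7 (a counterexample in $D_6$).** Take $\beta=0$. Prescribe $\lambda<0$, with $z_2,z_5<0$ and the other $z_i>0$. Prescribe also
$$|\lambda z_1|<|z_2|,\qquad|\lambda z_2|<|z_3|,\qquad|z_3|<|z_1|,$$
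$$|\lambda z_4|>|z_5|,\qquad|\lambda z_5|>|z_6|,\qquad|z_6|>|z_4|.$$
Direct all remaining arrows of $T$ from $\{1,2,3\}$ to $\{4,5,6\}$. The strong components are triangles of weights $-2$ and $2$, so the pattern is strongly consistent. But the first line forces $\lambda^2<1$, and the second forces $\lambda^2>1$.

Adding strong components with one vertex gives such an example for every $n\ge6$.

### 3.6. Proof of Theorem B

Part 1 follows from Propositions 3.3 and 3.4. In particular, components correspond bijectively to realizable patterns. Corollary 3.6 gives the first assertion of part 3. Together with Example 3.7, it shows that every consistent pattern is realizable exactly when $n\le5$. It remains to prove the two counting formulas.

For fixed $\lambda$, let $\mathcal A_\lambda$ be the arrangement in $\mathbb R^n$ with hyperplanes $z_i=0$, $z_j=z_i$ and $z_j=\lambda z_i$ for $i<j$. Take $\lambda=\pi$. Splitting the coordinates by sign and taking logarithms shows that $\mathcal A_\pi$ has $N_n$ regions.

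Since $\pi$ is transcendental, $\pi\mapsto-\pi$ is an automorphism of $\mathbb Q(\pi)$. So $\mathcal A_\pi$ and $\mathcal A_{-\pi}$ have the same intersection lattice. By Zaslavsky's theorem [Za], they have the same number of regions. By Lemma 3.2 with $\mu=\log\pi$, the regions of $\mathcal A_{-\pi}$ correspond to the positive coloured tournaments. Hence there are $N_n$ of these.

Reversing all arrows shows that there are also $N_n$ negative coloured tournaments. Exactly $2^nn!$ are both positive and negative, namely the transitive ones. Adding the count of Proposition 3.3 and dividing by two gives
$$r_n=\tfrac12\big(2N_n-2(n+1)^{n-1}+2N_n-2^nn!\big),$$
which is the formula in part 2.

Let $S(x)$ be the exponential generating function of strongly connected positive coloured tournaments with more than one vertex. A tournament is an ordered sequence of strong components, and the weights within a component depend only on its colours and the relative order of its labels. Therefore
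$$\frac1{1-2x-S}=e^{2W},\qquad\text{so}\qquad S=1-2x-e^{-2W}.$$
Coloured tournaments whose strong components are all coherent thus have generating function
$$\frac1{1-2x-2S}=\frac1{2e^{-2W}+2x-1}.$$
Add the count of Proposition 3.3 and divide by two. By Corollary 3.6, the result is $q_n$. ∎

## 4. Types $A$, $B$, $C$ and $G_2$

Theorem B proves Theorem A in type $D$. We now prove the rest of Theorem A(1).

**Type $A$.** This case is the theorem of [CT]. We include a short proof. On $\mathcal M_{0,m}$, put $z_m=\infty$. By (F1) and (F2), applied to the fan triangulation at $m$, the group $\Lambda$ consists of the Laurent monomials of degree $0$ in the differences $z_j-z_i$ with $i<j<m$. So a sign pattern is a tournament on $[m-1]$, up to reversal of all arrows.

The exchange relation of the quadrilateral $(i,j,k,m)$ is
$$z_k-z_i=(z_j-z_i)+(z_k-z_j).$$
A consistent tournament therefore has no directed triangle, so it is a linear order. The configurations in that order, modulo increasing affine maps, form an open simplex.

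**Folded types.** We use Smith's theorem [Br, Chapter III]: if a group of prime order $p$ acts smoothly on $\mathbb R^d$, then its fixed set has the mod $p$ homology of a point. In particular, the fixed set is nonempty and connected.

Let $s$ be a consistent pattern of type $B$, $C$ or $G_2$. Let $\tilde s$ be the corresponding $\Gamma$-invariant consistent pattern of type $\tilde D$. By (F3),
$$\mathcal M_D(s)=\mathcal M_{\tilde D}(\tilde s)^\Gamma .$$
So it suffices to show that $\mathcal M_{\tilde D}(\tilde s)$ is diffeomorphic to a Euclidean space. For type $C$, including $B_2=C_2$, this follows from type $A$. For $G_2$ it follows from Theorem B with $n=4$.

For $B_{n-1}$ with $n\ge4$, the group $\Gamma$ interchanges plain and notched radii in type $D_n$. Consider the exchange relations
$$e_i=(z_{i'}-z_{i+1})+(z_{i+1}-z_i),\qquad e_{i+1}=(z_{i'}-z_{i+1})+\lambda(z_{i+1}-z_i).$$
The first exchanges the notched radius at $i$ with the plain radius at $i+1$. The second exchanges the plain radius at $i$ with the notched radius at $i+1$. So $\Gamma$ interchanges their $u$-variables
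$$\frac{z_{i'}-z_{i+1}}{e_i}\qquad\text{and}\qquad\frac{z_{i'}-z_{i+1}}{e_{i+1}}.$$
Invariance gives $\tilde s(e_{i+1}/e_i)=+$ for all $i$. Since $\prod_{i=1}^ne_{i+1}/e_i=\lambda$, we get $\tilde s(\lambda)=+$. Proposition 3.3 now gives $\mathcal M_{D_n}(\tilde s)\cong\mathbb R^n$. This proves Theorem A(1). ∎

**Remark 4.1.** The exchange relations of a folded cluster algebra do not suffice by themselves, even for $C_2$. In a hexagon, give the three long diagonals the sign $-$, and give all sides and short diagonals the sign $+$. This violates none of the six exchange relations of type $C_2$. It does violate the folded Ptolemy relation $x_{14}x_{26}=x_{12}x_{46}+x_{16}x_{24}$.

## 5. Types $E$ and $F_4$

We find a point where several cluster variables vanish, and then assign them signs that no real point attains. This follows the classical construction of nonrealizable oriented matroids from incidence theorems; see [BLSWZ, Chapter 8].

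**Lemma 5.1.** *Let $f_1,\dots,f_N$ be real analytic functions near a point $p$ of $\mathbb R^d$, and let $Z=\{i:f_i(p)=0\}$. Suppose that any three or fewer of the differentials $df_i(p)$ with $i\in Z$ are linearly independent. Put $s(f_i)=\operatorname{sgn}f_i(p)$ for $i\notin Z$, and choose the other signs arbitrarily. Then $s$ violates no identity (1) among Laurent monomials in the $f_i$.*

*Proof.* Suppose $s$ violates (1). We may assume that the $m_r$ are ordinary monomials with no factor common to all three. The terms that are nonzero at $p$ all have the same sign and sum to zero, so there are none. Hence each $m_r$ has a factor indexed by $Z$.

Choose such factors $f_i$ of $m_1$ and $f_j$ of $m_2$, possibly with $i=j$. Then $m_3$ vanishes on the smooth analytic germ $\{f_i=f_j=0\}$. So some factor $f_k$ of $m_3$ vanishes identically on that germ. Thus $k\in Z$, and $df_k(p)$ lies in the span of $df_i(p)$ and $df_j(p)$. By independence, $k\in\{i,j\}$.

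Now $f_k$ divides two of the monomials, so the remaining one vanishes on $\{f_k=0\}$. By the same argument, $f_k$ divides it too. This is a contradiction. ∎

### 5.1. The cluster variables of type $E_6$

We use the coefficient-free cluster algebra and its bipartite belt [FZ, §§8 and 11]. There are variables $a_k,c_k,\tilde c_k$ for odd $k$ and $h_k,b_k,\tilde b_k$ for even $k$. They satisfy
$$\begin{aligned}a_{k-1}a_{k+1}&=1+h_k,&\qquad h_{k-1}h_{k+1}&=1+a_kc_k\tilde c_k,\\ c_{k-1}c_{k+1}&=1+h_kb_k,& b_{k-1}b_{k+1}&=1+c_k,\end{aligned}\tag{5}$$
together with the images of these relations under the diagram involution $b\leftrightarrow\tilde b$, $c\leftrightarrow\tilde c$. The variables with two consecutive indices form a cluster. The shift $k\mapsto k+14$ acts as the diagram involution, and the $42$ cluster variables are those with $-6\le k\le7$.

The exchange matrix has determinant $1$, so $\hat y$ is an isomorphism of tori. By (F1) and (F2), $\mathcal M_{E_6}$ is the locus in any cluster torus where all $42$ cluster variables are nonzero. These variables generate $\Lambda_{E_6}$, which has rank $42$, so they form a basis. A sign pattern is therefore an arbitrary choice of their signs.

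The space $\mathcal M_{F_4}$ is the locus $b_k=\tilde b_k$, $c_k=\tilde c_k$. In the same way, its sign patterns are arbitrary choices of signs for the $28$ restricted variables.

We need four consequences of (5). Each stays valid under the diagram involution and under $k\mapsto-k$:
$$h_2=a_1a_3-1,\tag{6}$$
$$h_2b_6=c_1+a_3\tilde c_3,\tag{7}$$
$$1+c_7=b_6\tilde b_{-6},\tag{8}$$
$$h_2+h_{-2}\equiv-(1+b_0+\tilde b_0)\pmod{h_0}.\tag{9}$$

Identity (6) is part of (5). So is (8), because $b_8=\tilde b_{-6}$. For (7), first compute
$$c_3b_6b_4=c_3(1+c_5)=c_3+1+h_4b_4=b_4(b_2+h_4).$$
Thus $c_3b_6=b_2+h_4$, and so
$$c_3h_2b_6=h_2b_2+1+a_3c_3\tilde c_3=c_3(c_1+a_3\tilde c_3).$$
For (9), the relations (5) give
$$(h_0h_2-1)(h_0h_{-2}-1)=(1+h_0)(1+h_0b_0)(1+h_0\tilde b_0).$$
Subtract $1$, divide by $h_0$, and reduce modulo $h_0$.

### 5.2. A special point

Let $p$ be the point of a cluster torus given by
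$$(a_1,c_1,\tilde c_1,h_2,b_2,\tilde b_2)=(-1,1,1,-1,4,4).$$
It is fixed by the diagram involution. By the Laurent phenomenon, all cluster variables are regular at $p$. Their values are:

| $k$ | $\pm1$ | $\pm3$ | $\pm5$ | $7$ |
|---|---|---|---|---|
| $a_k$ | $-1$ | $0$ | $-8$ | $-1/4$ |
| $c_k=\tilde c_k$ | $1$ | $-3$ | $-1/2$ | $0$ |

| $k$ | $0$ | $\pm2$ | $\pm4$ | $\pm6$ |
|---|---|---|---|---|
| $h_k$ | $0$ | $-1$ | $-1$ | $1$ |
| $b_k=\tilde b_k$ | $1/2$ | $4$ | $-1/2$ | $-1$ |

These values can be checked without dividing by zero, as follows.

1. Compute $h_0,b_0,a_{-1},c_{-1},b_{-2}$ from (5), and $h_{-2}$ from (9). The clusters with indices $1,2$ and $-1,-2$ then have equal values, so all values are symmetric under $k\mapsto-k$.
2. Compute $a_3,c_3,h_4,b_4,c_5,b_6$ from (5), and $c_7$ from (8).
3. Solve $c_5c_7=1+h_6b_6$ for $h_6$, then $h_4h_6=1+a_5c_5\tilde c_5$ for $a_5$, and then $a_5a_7=1+h_6$ for $a_7$.

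Exactly five cluster variables vanish at $p$, namely $h_0,a_3,a_{-3},c_7,\tilde c_7$. We compute their differentials at $p$.

The functions $h_0,h_2,c_1,\tilde c_1,b_0,\tilde b_0$ are local coordinates, because (5) recovers $a_1,b_2,\tilde b_2$ from them. By (6), $dh_{\pm2}=-da_{\pm3}$. By (9),
$$da_3+da_{-3}\equiv db_0+d\tilde b_0\pmod{dh_0}.$$
So $dh_0$, $da_3$, $da_{-3}$ and $\delta=dc_1-d\tilde c_1$ are linearly independent. The first three remain independent on the fixed locus of the involution, where $\delta=0$.

From (7) and (5) we get
$$d\log|b_6|=dc_1-4\,da_3,\qquad d\log|\tilde b_{-6}|=d\tilde c_{-1}-4\,da_{-3},\qquad d\tilde c_{-1}=\tfrac12dh_0-d\tilde c_1.$$
Hence (8) gives
$$dc_7=\omega+\delta,\qquad d\tilde c_7=\omega-\delta,\qquad\text{where }\ \omega=\tfrac12dh_0-4\,da_3-4\,da_{-3}.$$
Up to scale there is only one linear relation among the five differentials, and all its coefficients are nonzero. The same holds for the four differentials $dh_0,da_3,da_{-3},dc_7$ on the fixed locus. Lemma 5.1 therefore applies in both types $E_6$ and $F_4$.

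### 5.3. The counterexample

Give each cluster variable that is nonzero at $p$ its sign at $p$. For the other five, prescribe
$$h_0<0,\qquad a_3>0,\quad a_{-3}>0,\qquad c_7>0,\quad\tilde c_7>0.$$
By Lemma 5.1, this defines strongly consistent patterns of types $E_6$ and $F_4$.

Suppose a real point has these signs. Since $a_1<0<a_3$, identity (6) gives $h_2<-1$. Since $b_6<0$ and $a_3\tilde c_3<0$, identity (7) gives
$$|b_6|<h_2b_6<c_1.$$
By symmetry, $|\tilde b_6|<\tilde c_1$, $|b_{-6}|<c_{-1}$ and $|\tilde b_{-6}|<\tilde c_{-1}$. Also
$$0<c_1c_{-1}=1+h_0b_0<1,$$
and likewise $0<\tilde c_1\tilde c_{-1}<1$. Now (8) gives
$$1<(1+c_7)(1+\tilde c_7)=b_6\tilde b_6b_{-6}\tilde b_{-6}<c_1c_{-1}\tilde c_1\tilde c_{-1}<1,$$
a contradiction. So neither pattern is realizable.

### 5.4. Types $E_7$ and $E_8$

**Lemma 5.2.** *Let $D$ be simply laced, and let $D'$ be obtained from $D$ by deleting a leaf. If $D'$ has a strongly consistent pattern that is not realizable, then so does $D$.*

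*Proof.* Orient $D$ so that the deleted leaf, numbered $n$, is a source. For the corresponding seed, the nonconstant $F$-polynomials are
$$F_V=\sum_{\mathbf d}\chi(\mathrm{Gr}_{\mathbf d}(V))\,y^{\mathbf d},$$
where $V$ runs over the indecomposable representations of the quiver and $\mathrm{Gr}_{\mathbf d}(V)$ is the variety of subrepresentations of dimension vector $\mathbf d$. Moreover, $F_{V\oplus V'}=F_VF_{V'}$ [CC, DWZ].

The $F$-polynomials of $D'$ are among those of $D$. So forgetting $y_n$ defines a map $\mathcal M_D\to\mathcal M_{D'}$ and an inclusion $\Lambda_{D'}\subseteq\Lambda_D$.

Since $n$ is a source, the subrepresentations of $V$ that vanish at $n$ are exactly the subrepresentations of $V|_{D'}$. Hence $F_V|_{y_n=0}=F_{V|_{D'}}$, which lies in $\Lambda_{D'}$. Taking the lowest-order coefficient in $y_n$ therefore defines a homomorphism $\rho:\Lambda_D\to\Lambda_{D'}$ that is the identity on $\Lambda_{D'}$.

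Let $s'$ be the given pattern of type $D'$, and put $s=s'\circ\rho$. A realization of $s$ would project to a realization of $s'$, so $s$ is not realizable.

Suppose $s$ violates an identity (1). Its terms of lowest order in $y_n$ give a vanishing sum of two or three terms with the same $s'$-sign. Two terms that sum to zero have opposite signs, and three such terms would contradict the strong consistency of $s'$. So $s$ is strongly consistent. ∎

Applying Lemma 5.2 to $E_6\subset E_7\subset E_8$ completes the proof of Theorem A. ∎
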